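\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Db}{\mathbb D}
\newcommand{\Zs}{\mathcal Z}
\newcommand{\Fs}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[The block size spectrum for all $\Theta$]{Fluctuations of the block size spectrum for all $\Theta$-dynamic random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alberti, Boenkost and Cordero proved a stable functional limit theorem for the numbers of components of sizes $1,\dots,d$ in the $\Theta$-dynamic random graph, when $\Theta$ is a beta measure times a Dirac mass at $1$. We treat every finite measure $\Theta$. We give necessary and sufficient conditions for the law of large numbers and for the functional limit theorem, and we write the limits explicitly. After the phase transition, the convergence holds for all component sizes at once and for the giant component. For product measures $\Lambda\otimes Q$, with an arbitrary law $Q$ of the edge probability, we list all possible limits. They are stable with index in $[1,2)$, or belong to a one-parameter Gaussian family. The main tool is a change of coordinates which turns the spectrum into a L\'evy process, up to a Gaussian term of order $n^{-1/2}$.
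\end{abstract}

\maketitle

\section{Introduction}

The $\Theta$-dynamic random graph of Alberti, Boenkost and Cordero \cite{ABC} grows through meetings. Each of $n$ vertices attends a $(u,q)$-meeting with probability $u$, and any two attendants are joined with probability $q$. Such meetings occur at rate $u^{-2}\Theta(\mathrm du,\mathrm dq)$. The model contains the Erd\H os--R\'enyi process and is a graph-valued relative of the $\Lambda$-coalescent. Its \emph{block size spectrum} counts the connected components, or blocks, of each size.

The results of \cite{ABC} concern $\Theta=\Lambda\otimes\delta_1$, where $\Lambda$ has density $u^{\alpha-1}(1-u)^{\beta-1}$ and $0<\alpha<1$. The first $d$ entries of the normalised spectrum are shown to follow a differential equation, with fluctuations of order $n^{-(1-\alpha)/(2-\alpha)}$. These converge to an Ornstein--Uhlenbeck process with stable noise. The authors ask whether this persists for other edge probabilities $q$, and they expect it for all densities asymptotic to a multiple of $u^{\alpha-1}$.

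Their theorem parallels that of Limic and Talarczyk \cite{LT} on the number of blocks of a $\Lambda$-coalescent. For graphs built from groups whose size has a fixed law, first order results are due to Lemaire \cite{Lem} and to Bloznelis and Leskel\"a \cite{BL}. The compound Poisson branching process that appears below is taken from this line of work. Stable limits for subgraph counts in the static model are proved in \cite{BKL}. Gaussian fluctuations of component counts and of the giant are known for the Erd\H os--R\'enyi graph \cite{Pit,Jan,EFL,CLL} and for several inhomogeneous graphs with independent edges \cite{BBS,Cla,MS}. We know of no fluctuation result for the present model beyond \cite{ABC} and the Erd\H os--R\'enyi case.

In this paper $\Theta$ is arbitrary. A law of large numbers holds exactly when $\int u^{-1}\dd\Theta=\infty$ (Theorem~\ref{thm:lln}). In that case we characterise the scalings under which the fluctuations are tight, and those under which they converge, by conditions on a single meeting (Theorem~\ref{thm:flt}). At supercritical times the convergence extends to the whole spectrum and to the giant component (Theorem~\ref{thm:giant}). In the setting of \cite{ABC}, every positive time is supercritical. For product measures the conditions reduce to regular variation, with one further requirement in the Gaussian case (Theorem~\ref{thm:prod}). In particular, the question of \cite{ABC} on $q$ has a positive answer for every law of $q$ (Corollary~\ref{cor:beta}). We do not study subgraph counts. At critical and subcritical times, our fluctuation results cover finitely many block sizes only.

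Section~\ref{sec:results} states the results, Section~\ref{sec:proofs} proves them, and Section~\ref{sec:aux} collects three auxiliary lemmas.

\subsection*{Notation}
Vectors are indexed by $1,2,\dots$, and $\be_k$ is the $k$-th unit vector. When $d$ is fixed, vectors are cut after the $d$-th coordinate, and $\be_k=0$ for $d<k\le\infty$. We write $[s^k]$ for the coefficient of $s^k$, $\Phi'$ for a Jacobian, and $\|\Theta\|$ for the total mass of $\Theta$. The arrow $\Rightarrow$ is convergence in law, for processes in the Skorokhod space $\Db$ with the $J_1$ topology. The constant $K$ does not depend on $n$ and may change from line to line.

\section{Model and main results}\label{sec:results}

\subsection{Meetings and their profiles}
Let $\Theta\ne0$ be a finite measure on $[0,1]\times(0,1]$, and start from the empty graph on $[n]$. For $u>0$, $(u,q)$-meetings arrive as a Poisson process with rate $u^{-2}\Theta(\mathrm du,\mathrm dq)$. Such a meeting colours each vertex with probability $u$ and joins each coloured pair with probability $q$, all independently. It thereby draws a graph $H$ on $[n]$, whose edges are added to those already present. In addition, each pair is joined at rate $\theta=\int q\1_{\{u=0\}}\dd\Theta$. We regard this as a meeting with $u=0$ which draws a single edge.

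A given vertex is non-isolated in the graph of a meeting at rate
\begin{equation}\label{eq:lambda}
\lambda_n=\int\frac{1-(1-uq)^{n-1}}{u}\,\Theta(\mathrm du,\mathrm dq),
\end{equation}
where the integrand is $(n-1)q$ at $u=0$. The sequence $\lambda_n$ increases and $\lambda_n/(n-1)$ decreases. Hence $\lambda_{n+1}\sim\lambda_n$ and $\lambda_n\le n\|\Theta\|$. Moreover, $\lambda_n\to\infty$ if and only if
\begin{equation}\label{eq:D}
\int u^{-1}\,\Theta(\mathrm du,\mathrm dq)=\infty. \tag{D}
\end{equation}
We measure time in units of $1/\lambda_n$ and set
\[
C^n_{t,k}=n^{-1}\#\{\text{blocks of size $k$ at time $t/\lambda_n$}\}.
\]

The \emph{profile} $z=z(H)$ of a meeting is defined as follows. For $j\ge2$, $z_j$ is the fraction of the $n$ vertices that lie in components of $H$ of size $j$. The first coordinate $z_1=\sum_{j\ge2}z_j$ is the fraction of non-isolated vertices. Profiles belong to the cone
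\[
\Zs=\Big\{z:\ z_j\ge0\text{ for all }j,\ \sum_{j\ge2}z_j\le z_1\Big\}.
\]
Let $Z^n_t$ be the sum of the profiles of all meetings up to time $t/\lambda_n$. This is a compound Poisson process, and we call its L\'evy measure $\mu_n$. Its mean $\pi^n=\int z\dd\mu_n$ satisfies $\pi^n_1=1$ and, for $j\ge2$,
\begin{equation}\label{eq:pin}
\lambda_n\pi^n_j=\binom{n-1}{j-1}\int u^{j-2}p_j(q)(1-uq_j)^{n-j}\,\Theta(\mathrm du,\mathrm dq).
\end{equation}
Here $q_j=1-(1-q)^j$, and $p_j(q)$ is the probability that the Erd\H os--R\'enyi graph $G(j,q)$ is connected. Let $S^n_T$ be the sum of the squared jumps of $Z^n_{\cdot,1}$ on $[0,T]$. By Lemma~\ref{lem:meeting},
\begin{equation}\label{eq:second}
\E S^n_T=T\int z_1^2\dd\mu_n\le 2T\|\Theta\|/\lambda_n .
\end{equation}

All our limits are expressed through one map. Put
\[
f_z(s)=-z_1+\sum_{j\ge2}z_js^{j-1},\qquad \Phi_k(z)=k^{-2}[s^{k-1}]e^{kf_z(s)},\qquad g_z(x)=\sum_{k\ge1}k\Phi_k(z)x^k .
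\]
By Lagrange inversion, $g_z$ is the power series solving $g=xe^{f_z(g)}$. For $z\in\Zs$, it generates the total progeny of a branching process with possibly defective offspring generating function $e^{f_z}$. We have $\Phi_1=e^{-z_1}$. For $k\ge2$, the difference $e^{kz_1}\Phi_k-z_k/k$ is a polynomial in $z_2,\dots,z_{k-1}$. So for every $d$ the map $\Phi$ is a diffeomorphism of $\R^d$ onto $(0,\infty)\times\R^{d-1}$. We write $\Psi$ for its inverse.

\subsection{Results for general $\Theta$}

\begin{theorem}[Law of large numbers]\label{thm:lln}
Under \eqref{eq:D},
\[
\sup_{t\ge0}\sum_{k\ge1}|C^n_{t,k}-\Phi_k(t\pi^n)|\to0\quad\text{in probability.}
\]
For fixed $k$ and $T$, the $k$-th term is $O_\Pb(\lambda_n^{-1/2})$ uniformly in $t\le T$. If \eqref{eq:D} fails, then $\liminf_n\Var C^n_{t,1}>0$ for every $t>0$.
\end{theorem}

To describe the next order, fix $d$. Let $c\in[0,1]^d$ with $\sum kc_k\le1$. Let $\xi_1,\xi_2,\dots$ be independent, equal to $k\le d$ with probability $kc_k$ and to $\infty$ otherwise. Set
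\[
J_1(c)=-\be_{\xi_1},\qquad J_j(c)=\be_{\xi_1+\dots+\xi_j}-\sum_{i=1}^j\be_{\xi_i}\quad(2\le j\le d).
\]
If $c_1>0$, let $\Sigma_j(c)$ be the covariance matrix of $\Psi'(c)J_j(c)$. Given $\pi\in\Zs$ with $\pi_1=1$, let $W$ be the continuous centred Gaussian process with independent increments and
\begin{equation}\label{eq:W}
\Cov W_t=\int_0^t\Big[\Big(1-\sum_{j=2}^d\pi_j\Big)\Sigma_1+\sum_{j=2}^d\frac{\pi_j}{j}\Sigma_j\Big]\big(\Phi(t'\pi)\big)\dd t'.
\end{equation}
Since $\Psi_1(c)=-\log c_1$, we always have $\Var W_{t,1}=e^t-1-t$.

\begin{theorem}[Linearisation]\label{thm:lin}
Assume \eqref{eq:D} and fix $d,T$. There are processes $W^n$, with $\sup_{t\le T}|W^n_t|$ tight, such that with probability tending to one
\[
C^n_{T,1}>0\quad\text{and}\quad\sup_{t\le T}\big|\Psi(C^n_t)-Z^n_t-n^{-1/2}W^n_t\big|\le KS^n_T .
\]
If $\pi^n\to\pi$ along a subsequence, then along that subsequence the conditional law of $W^n$ given $Z^n$ converges weakly, in probability, to the law of $W$.
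\end{theorem}

For a sequence $\sigma_n\to\infty$ define
\[
b^n=\int\frac{z}{1\vee\sigma_nz_1}\,\mu_n(\mathrm dz),\qquad Y^n_t=\sigma_n(Z^n_t-tb^n),\qquad U^n_t=\sigma_n\big(C^n_t-\Phi(tb^n)\big).
\]

\begin{theorem}[Functional limit theorem]\label{thm:flt}
Assume \eqref{eq:D}, fix $d$, and let $\sigma_n\to\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For some $t>0$ and some numbers $c_n$, the sequence $\sigma_n(C^n_{t,1}-c_n)$ is tight.
\item The processes $U^n$ are tight in $\Db([0,\infty),\R^d)$.
\item The profiles satisfy
\begin{equation}\label{eq:T}
\sup_n\int1\wedge(\sigma_nz_1)^2\dd\mu_n<\infty,\qquad\lim_{R\to\infty}\sup_n\mu_n(\sigma_nz_1>R)=0. \tag{T}
\end{equation}
\end{enumerate}
\item Suppose that $\pi^n\to\pi$ in $\R^d$, which is automatic for $d=1$. There are deterministic $c^n_t$ such that $\sigma_n(C^n_t-c^n_t)$ converges in law for every $t$ if and only if
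\begin{equation}\label{eq:C}
\sigma_n/\sqrt n\to\kappa\in[0,\infty)\quad\text{and}\quad Y^n_1\text{ converges in law in }\R^d. \tag{C}
\end{equation}
In that case $Y^n\Rightarrow Y$, a L\'evy process, and
\[
U^n\Rightarrow U,\qquad U_t=\Phi'(t\pi)\,(Y_t+\kappa W_t),
\]
with $W$ independent of $Y$.
\end{enumerate}
\end{theorem}

The convergence of $Y^n_1$ is a classical condition on $\mu_n$; see Lemma~\ref{lem:levy}.

\begin{remark}\label{rem:OU}
Define $F$ by $F(\Phi(z))=\Phi'(z)\pi$, so that $c_t=\Phi(t\pi)$ solves $\dot c=F(c)$. Differentiating the definition of $F$ in $z$ shows that
\[
\mathrm dU_t=F'(c_t)U_t\dd t+\Phi'(t\pi)(\mathrm dY_t+\kappa\dd W_t).
\]
Thus Theorem~\ref{thm:flt} gives an Ornstein--Uhlenbeck limit, as in \cite{ABC}, together with its solution. In \cite{ABC} the convergence holds in probability under a coupling. When $\kappa=0$, our proof gives $U^n_t-\Phi'(t\pi)Y^n_t\to0$ locally uniformly in probability. The coupling in Lemma~\ref{lem:levy} then yields this mode of convergence as well.
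\end{remark}

We now let all block sizes vary together. If $\pi^n\to\pi$ coordinatewise, put
\[
t_c=\inf\{t>0:\ tf_\pi(s)<\log s\text{ for some }s\in(0,1)\}.
\]
Thus $1/t_c=\sum_{j\ge2}(j-1)\pi_j$ if $\sum_{j\ge2}\pi_j=1$, and $t_c=0$ otherwise. Let $n\rho^n_t$ be the size of the largest block at time $t/\lambda_n$. Let $\check C^n_t$ be the normalised spectrum with this block removed. Let $\ell^1_x$ be the sequence space with norm $\sum_kx^k|c_k|$.

\begin{theorem}[The whole spectrum and the giant]\label{thm:giant}
Assume \eqref{eq:D}, let $\pi^n\to\pi$ coordinatewise, and let \eqref{eq:C} hold for every $d$. For every compact interval $I\subset(t_c,\infty)$ there is $x>1$ such that, jointly,
\begin{align*}
\sigma_n\big(\check C^n_t-\Phi(tb^n)\big)&\Rightarrow U_t&&\text{in }\Db(I,\ell^1_x),\\
\sigma_n\big(\rho^n_t-1+g_{tb^n}(1)\big)&\Rightarrow-\sum_{k\ge1}kU_{t,k}&&\text{in }\Db(I,\R).
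\end{align*}
\end{theorem}

\subsection{Results for product measures}
Let $\Theta=\Lambda\otimes Q$, where $Q$ is any probability measure on $(0,1]$. Write $V(x)=\Lambda([0,x])$ and $\bar q=\int q\dd Q$. For $0<\alpha<1$ and $j\ge2$ put
\[
\gamma_1=\frac{\Gamma(\alpha)}{1-\alpha}\int q^{1-\alpha}\dd Q,\qquad \gamma_j=\frac{\Gamma(j+\alpha-2)}{(j-1)!}\int p_j(q)\,q_j^{2-j-\alpha}\dd Q,
\]
and let $\gamma=(\gamma_1,\gamma_2,\dots)$. For $0<\alpha\le1$ let $L$ be the spectrally positive $(2-\alpha)$-stable process with
\[
\log\E e^{i\zeta L_t}=t\int_0^\infty\big(e^{i\zeta y}-1-i\zeta(y\wedge1)\big)\,\alpha y^{\alpha-3}\dd y .
\]

\begin{theorem}[Classification]\label{thm:prod}
Let $\Theta=\Lambda\otimes Q$ satisfy \eqref{eq:D}. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For some $\sigma_n\to\infty$ and deterministic $c^n_t$, the sequence $\sigma_n(C^n_{t,1}-c^n_t)$ converges in law for every $t$, and the limit is non-degenerate for some $t$.
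\item $V$ is regularly varying at $0$ with an index $\alpha\in[0,1]$, and if $\alpha=0$, then $\chi=\lim_{x\to0}V(x^2)/V(x)$ exists.
\end{enumerate}
In that case choose $\sigma_n$ with $\sigma_n^2V(1/\sigma_n)\sim\lambda_n$. Then Theorems~\ref{thm:flt}\textup{(b)} and \ref{thm:giant} apply, with the following data.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $0<\alpha<1$, then $\pi=\gamma/\gamma_1$, $t_c=0$, $\kappa=0$ and $Y=L\be_1$. Moreover, $\sigma_n(\pi^n-b^n)\to(\E L_1)\be_1$ coordinatewise.
\item If $\alpha=1$, then $\pi=\be_1$, $t_c=0$, $\kappa=0$ and $Y=L\be_1$.
\item If $\alpha=0$, then $\pi=\be_1+\be_2$, $t_c=1$, $\kappa^2=\chi\bar q$ and
\[
Y=\sqrt{1-\chi}\,B\,\be_1+\sqrt2\,\kappa B'(\be_1+\be_2),
\]
where $B,B'$ are independent standard Brownian motions.
\end{enumerate}
\end{theorem}

In cases (a) and (b) we have $U_{t,k}=-k\Phi_k(t\pi)L_t$. With $s_t=g_{t\pi}(1)$, the fluctuations of the giant then converge to
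\[
g_{t\pi}'(1)\,L_t=\frac{s_t}{1-ts_tf_\pi'(s_t)}\,L_t .
\]
In case (c), an atom of $\Lambda$ at $0$ gives $\chi=1$ and the Erd\H os--R\'enyi fluctuations. The choice $V(x)=(\log(e/x))^{-a}$ with $a>0$ gives $\chi=2^{-a}$.

\begin{corollary}\label{cor:beta}
Let $\Lambda(\mathrm du)=u^{\alpha-1}(1-u)^{\beta-1}\dd u$ with $0<\alpha<1$ and $\beta>0$, and let $Q$ be arbitrary. Let $\bar C^n_t$ be the normalised spectrum at time $tn^{\alpha-1}$, and let $\mathfrak c_t=\Phi(t\gamma)$. Then, for every $d$,
\[
n^{\frac{1-\alpha}{2-\alpha}}\big(\bar C^n_t-\mathfrak c_t\big)\Rightarrow\big(-k\,\mathfrak c_{t,k}\bar L_t\big)_{k\le d},
\]
where $\bar L$ is the centred pure jump L\'evy process with L\'evy measure $u^{\alpha-3}\dd u$ on $(0,\infty)$.
\end{corollary}

For $Q=\delta_1$ this is the limit theorem of \cite{ABC}, by Remark~\ref{rem:OU}.

\begin{remark}
Theorem~\ref{thm:prod}(a) confirms the expectation of \cite{ABC} for densities asymptotic to a multiple of $u^{\alpha-1}$, provided that the centring depends on $n$. This proviso cannot be dropped. Take $Q=\delta_1$ and the density $u^{\alpha-1}(1+1/\log(e/u))$. Then \eqref{eq:lambda} gives $n^{\alpha-1}\lambda_n-\gamma_1\sim\gamma_1/\log n$, while the theorem gives
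\[
\bar C^n_{t,1}=\exp(-tn^{\alpha-1}\lambda_n)+O_\Pb(1/\sigma_n).
\]
Hence $\sigma_n(\bar C^n_{t,1}-\mathfrak c_{t,1})\to-\infty$ for $t>0$. The same sensitivity was found for $\Lambda$-coalescents in \cite{LT}.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{A representation by steps}\label{sec:steps}
Fix $T$ and condition on all coordinates of $Z^n$ on $[0,T]$. Write $S=S^n_T$, and let $w_*\le\sqrt S$ be the largest jump of $Z^n_{\cdot,1}$. We now know the time and the component sizes of every non-empty meeting. Represent each non-trivial component of a meeting by a \emph{group} of \emph{slots}, one slot per vertex. The law of a meeting is invariant under permutations of $[n]$. Therefore the slots of a meeting are filled by sampling from $[n]$ without replacement, independently for different meetings.

Choose a level $d\le n$, which may depend on $n$. We go through the meetings in order of time, and through the groups of each meeting in a fixed order.
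\begin{itemize}
\item A group of size $j\le d$ is one \emph{step of type $j$}. It merges the blocks containing its vertices.
\item A group of size $j>d$ is $j$ \emph{steps of type $1$}. Each of them \emph{marks} the block containing one of its vertices.
\end{itemize}
A block obtained by merging with a marked block is marked. For $k\le d$, let $nX_{m,k}$ be the number of unmarked blocks of size $k$ after $m$ steps. Let $m(t)$ be the number of steps up to time $t$. Then $X_{m(t),k}=C^n_{t,k}$ for $k\le d$.

Let $j_m$ be the type of step $m$, and let $w_m\ge2/n$ be the value of $z_1$ for its meeting. Let $\Fs_m$ be generated by the first $m$ steps. Put
\[
v_1=\be_1,\qquad v_j=j(\be_1+\be_j)\quad(j\ge2),\qquad z^{(m)}=\frac1n\sum_{i\le m}v_{j_i}\in\Zs .
\]
Then $z^{(m(t))}$ agrees with $Z^n_t$ in the first $d$ coordinates, and
\begin{equation}\label{eq:sums}
\sum_mj_m=nZ^n_{T,1},\qquad\sum_mj_mw_m=nS .
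\end{equation}
We abbreviate $\varphi_j=f_{v_j}$. Thus $\varphi_1=-1$ and $\varphi_j(s)=j(s^{j-1}-1)$ for $j\ge2$.

\begin{lemma}\label{lem:step}
Given $\Fs_{m-1}$, the law of $n(X_m-X_{m-1})$ is within total variation distance $2d^3w_m$ of the law of $J_{j_m}(X_{m-1})$. Both vectors have $\ell^1$ norm at most $d+1$. With $G(x)=\sum_{k\le d}kc_kx^k$,
\begin{equation}\label{eq:drift}
\sum_{k\le d}k\,\E[J_j(c)]_k\,x^k\equiv\varphi_j(G(x))\,xG'(x)\pmod{x^{d+1}} .
\end{equation}
If $c_1>0$, then $\Psi'(c)\,\E J_j(c)=v_j$.
\end{lemma}

\begin{proof}
Let $j=j_m$. Each vertex of the step is uniform outside a set of at most $nw_m$ vertices already used in the meeting. So the $j$ vertices can be coupled with independent uniform ones, with failure probability at most $jw_m$. Two independent uniform vertices lie in the same block of size at most $d$ with probability at most $d/n$. If neither exception occurs, the increment is $J_j(X_{m-1})/n$. This proves the first claim, and the norm bound is clear.

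For $j\ge2$, the left side of \eqref{eq:drift} is congruent to $x\partial_x(G^j-jG)$. For $j=1$ it is $-xG'$. This gives \eqref{eq:drift}. If $z=\Psi(c)$, then $G\equiv g_z$ modulo $x^{d+1}$. Comparing \eqref{eq:drift} with Lemma~\ref{lem:phi}(i) gives $\E J_j(c)=\Phi'(z)v_j$.
\end{proof}

\subsection{Structure of the proof}
By Lemma~\ref{lem:step}, the drift of $\Psi(X_m)$ is, up to a small error, a constant depending only on the type of the step. Thus $\Psi(X_m)-z^{(m)}$ is almost a martingale with increments of order $1/n$. This gives Theorem~\ref{thm:lin}, and it reduces Theorem~\ref{thm:flt} to the theory of L\'evy processes. For Theorem~\ref{thm:giant} we let $d$ grow like $\log\sigma_n$ and follow the generating function of $X_m$ along characteristics. This is a stochastic version of the classical way of solving the multiplicative coagulation equation; see \cite{Ald}. Larger blocks are controlled by counting spanning trees and by sprinkling, two ideas that go back to \cite{ER}. The measure $\Theta$ enters in detail only in Subsection~\ref{sec:prod}.

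\subsection{Linearisation and the law of large numbers}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
By \eqref{eq:second} and Doob's inequality,
\begin{equation}\label{eq:Zlln}
\E\sup_{t\le T}|Z^n_{t,j}-t\pi^n_j|^2\le K/\lambda_n\quad\text{for all }j,\qquad \E S\le K/\lambda_n .
\end{equation}
It therefore suffices to work conditionally on an arbitrary sequence of realisations with $S\to0$ and $\sup_{t\le T}|Z^n_t-t\pi^n|\to0$. In particular, $Z^n_{T,1}\le T+1$ for large $n$.

Let $\tau$ be the first $m$ with $X_{m,1}<e^{-T-2}$. Up to and including step $\tau$, the chain stays in a compact convex set on which $\Psi$ is smooth. By Taylor's formula and Lemma~\ref{lem:step}, the increment $\Delta_m=\Psi(X_m)-\Psi(X_{m-1})$ satisfies, for $m\le\tau$,
\begin{align*}
|\Delta_m|\le K/n,\qquad \E[\Delta_m\mid\Fs_{m-1}]&=n^{-1}\big(v_{j_m}+O(w_m)\big),\\
\Cov(\Delta_m\mid\Fs_{m-1})&=n^{-2}\big(\Sigma_{j_m}(X_{m-1})+O(w_m)\big).
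\end{align*}
Let $M$ be the martingale part of $\Psi(X_{m\wedge\tau})$. Since $\Psi(X_0)=\Psi(\be_1)=0$, \eqref{eq:sums} and Doob's inequality give
\[
\max_{m\le\tau}|\Psi(X_m)-z^{(m)}-M_m|\le KS,\qquad\E\max_m|M_m|^2\le K/n .
\]
If $KS+\max_m|M_m|<1$, then $-\log X_{m,1}<T+2$ for all $m\le\tau$, so $\tau$ is never reached. This proves the first claim, with $W^n_t=\sqrt n\,M_{m(t)}$.

Now let $\pi^n\to\pi$. Since $w_*\to0$, we have $z^{(m)}-z^{(m)}_1\pi\to0$ uniformly in $m$. Hence $X_m-\Phi(z_1^{(m)}\pi)\to0$ uniformly in $m$, in probability. For $2\le j\le d$, there are $nz^{(m)}_j/j$ steps of type $j$ among the first $m$. There are $n(z_1^{(m)}-\sum_{j=2}^dz_j^{(m)})$ steps of type $1$. Consequently, if we index $\sqrt n\,M$ by the clock $t=z^{(m)}_1$, its predictable bracket converges to \eqref{eq:W}. Its jumps are $O(n^{-1/2})$. By the martingale central limit theorem \cite[Theorem~7.1.4]{EK}, it converges to $W$. As $Z^n_{t,1}\to t$ uniformly, so does $W^n$.
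\end{proof}

Let $\hat C_t$ be the product of $1-z_1$ over the meetings up to time $t$. Given $Z^n$, a vertex is isolated at time $t$ with probability $\hat C_t$. Two vertices are both isolated with probability at most $\hat C_t^2$. Hence
\begin{equation}\label{eq:single}
\E[C^n_{t,1}\mid Z^n]=\hat C_t,\qquad\Var(C^n_{t,1}\mid Z^n)\le1/n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
The rate for fixed $k$ and $T$ follows from Theorem~\ref{thm:lin}, \eqref{eq:Zlln} and $\lambda_n\le Kn$. Both $\sum_{k>d}C^n_{t,k}$ and $\sum_{k>d}\Phi_k(t\pi^n)$ are at most $1/d$. The mass $\sum_{k\le d}kC^n_{t,k}$ decreases in $t$, and $\Phi_k(t\pi^n)\le K(1+t)^ke^{-kt}$. So large $k$ and large $t$ contribute arbitrarily little.

If \eqref{eq:D} fails, then $\theta=0$ and $\lambda_n$ is bounded. By Lemma~\ref{lem:meeting}(ii) and Fatou's lemma, $\liminf\int z_1^2\dd\mu_n>0$. By \eqref{eq:single} and the exponential formula for Poisson processes,
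\[
\Var C^n_{t,1}\ge\Var\hat C_t=e^{-2t}\big(e^{t\int z_1^2\dd\mu_n}-1\big).\qedhere
\]
\end{proof}

\subsection{The functional limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:flt}]
\emph{Consequences of \eqref{eq:T}.} For $2/n\le z_1\le\eps$ we have $1\wedge(\sigma_nz_1)^2\ge z_1\min(1/\eps,2\sigma_n^2/n)$. Also $\int z_1\1_{\{z_1\le\eps\}}\dd\mu_n\to1$ by \eqref{eq:second}. So for every $\eps>0$,
\begin{equation}\label{eq:kappa}
\int1\wedge(\sigma_nz_1)^2\dd\mu_n\ge(1-o(1))\min(1/\eps,\,2\sigma_n^2/n).
\end{equation}
Thus \eqref{eq:T} implies $\sigma_n=O(\sqrt n)$. It also implies
\[
0\le\pi^n_j-b^n_j\le\Big(\mu_n(\sigma_nz_1>1)\int z_1^2\dd\mu_n\Big)^{1/2}\to0 .
\]
Finally, it implies that $\sigma_n^2S^n_T$ is tight. Indeed, jumps above $R/\sigma_n$ are unlikely for large $R$, and the other jumps contribute a bounded expectation.

\emph{Sufficiency.} Suppose that $\pi^n\to\pi$ and that \eqref{eq:C} holds, possibly along a subsequence. By Lemma~\ref{lem:levy}, \eqref{eq:T} holds and $Y^n\Rightarrow Y$. As $\sigma_nS^n_T\to0$, Theorem~\ref{thm:lin} gives
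\[
\sigma_n\big(\Psi(C^n_t)-tb^n\big)=Y^n_t+\sigma_nn^{-1/2}W^n_t+o_\Pb(1)
\]
uniformly in $t\le T$. It also gives $(Y^n,W^n)\Rightarrow(Y,W)$ with independent components. Since $W$ is continuous and $b^n\to\pi$, applying $\Phi$ and Taylor's formula yields $U^n\Rightarrow U$.

Under \eqref{eq:T} alone, every subsequence has a further subsequence along which $\pi^n$ converges and \eqref{eq:C} holds. So (iii) implies (ii) in part (a). Clearly (ii) implies (i).

\emph{Necessity of \eqref{eq:T}.} Assume (i) and put $\sigma_n'=\sigma_n\wedge\sqrt n$. By \eqref{eq:single}, $\sigma_n'(\hat C_t-c_n)$ is tight. By \eqref{eq:Zlln}, $\hat C_t\to e^{-t}$ in probability. Hence $\sigma_n'(\log\hat C_t-\log c_n)$ is tight. We may discard the jumps with $z_1>1/2$, because their rate tends to zero. Then $-\log\hat C_t$ is a compound Poisson variable with jumps $-\log(1-z_1)\ge z_1$. Lemma~\ref{lem:levy} gives \eqref{eq:T} for $\sigma_n'$.

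Suppose that $\sigma_n/\sqrt n\to\infty$ along a subsequence. Then $\sqrt n(C^n_{t,1}-c_n)\to0$ in probability. On the other hand, the sufficiency part applies to $\sigma_n'=\sqrt n$ along a further subsequence. It shows that a translate of this variable converges to $-e^{-t}(Y_{t,1}+W_{t,1})$, which is non-degenerate. This is a contradiction. Hence $\sigma_n=O(\sigma_n')$, and \eqref{eq:T} holds for $\sigma_n$.

\emph{Necessity of \eqref{eq:C}.} Suppose that $\sigma_n(C^n_t-c^n_t)$ converges in law for every $t$. Then \eqref{eq:T} holds. Let $(\kappa,Y)$ be any subsequential limit in \eqref{eq:C}. Since $\Phi'(t\pi)$ is invertible, the law of $Y_t+\kappa W_t$ is determined up to translation, for every $t$. For some constant $A$,
\[
\log\big|\E e^{i(Y_{t,1}+\kappa W_{t,1})}\big|=-At-\tfrac12\kappa^2(e^t-1-t),
\]
so $\kappa$ is determined. Dividing characteristic functions, the law of $Y_1$ is determined up to translation. This fixes its L\'evy measure and its Gaussian part, and its drift is zero by Lemma~\ref{lem:levy}. So the subsequential limit is unique.
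\end{proof}

\subsection{The whole spectrum}
We need a first moment bound that is uniform over a window of steps. We keep the conditioning of Subsection~\ref{sec:steps}.

\begin{lemma}\label{lem:first}
Let $m_1\le m_2$, $k\le d$, $k<n$ and $w_*<1$. Let $N_k$ be the number of $k$-sets that form an unmarked block after some step $m\in[m_1,m_2]$. Put $a=(1-w_*)^{-1}(1-k/n)^{-1}$. Then, for every $s>0$,
\[
\frac kn\,\E N_k\le s^{1-k}\exp\Big\{k\Big(-z_1^{(m_1)}+a\sum_{j\ge2}z_j^{(m_2)}\big(a(s+k/n)\big)^{j-1}\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
By symmetry, the left side is the expected number of such sets $A$ that contain vertex $1$. For each such set there is a family $\mathcal G$ of groups of size at most $d$, among the first $m_2$ steps, with two properties. First, the slots of $\mathcal G$ lie in $A$ and connect $A$. Second, all other slots of the first $m_1$ steps lie outside $A$.

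Fix $A$, $\mathcal G$ and the positions of the $l$ slots of $\mathcal G$. There are at least $nz_1^{(m_1)}-l$ slots which must avoid $A$, and we fill these first. Each avoids $A$ with conditional probability at most $1-k/n$. Then each slot of $\mathcal G$ takes its prescribed position with conditional probability at most $1/(n(1-w_*))$. So the configuration has probability at most $e^{-kz_1^{(m_1)}}(a/n)^l$.

To sum the weights $(a/n)^l$, explore the configuration breadth first from vertex $1$. At each vertex, record the set of slots there that belong to groups not met before. At most $nz_j^{(m_2)}$ slots are available in groups of size $j$. For each of the other $j-1$ slots of such a group, record its vertex. This vertex is either new, with at most $n$ choices, or already found, with at most $k$ choices. The record determines the configuration. Hence the sum of the weights is at most $[x^k]\mathcal T(x)$, where
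\[
\mathcal T=x\phi(\mathcal T),\qquad\phi(s)=\exp\Big(a\sum_{j\ge2}z_j^{(m_2)}\big(a(s+k/n)\big)^{j-1}\Big).
\]
By Lagrange inversion, $[x^k]\mathcal T=k^{-1}[s^{k-1}]\phi(s)^k\le s^{1-k}\phi(s)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:giant}]
Fix $t_*>t_c$. Choose $s_*\in(0,1)$ such that the increasing function
\[
y(t)=s_*e^{-tf_\pi(s_*)}
\]
satisfies $y(t_*)>1$. Put $r=y(t_*)^{1/8}$. Let $I=[t_1,T]$ be a short interval with $t_*$ in its interior and $y(t_1)>r^7$. We shall prove that
\begin{equation}\label{eq:goal}
\sup_{t\in I}\sum_{k\ge1}r^{k/4}\,|\check C^n_{t,k}-\Phi_k(tb^n)|=O_\Pb(1/\sigma_n).
\end{equation}

This suffices. Finitely many such intervals cover any compact subinterval of $(t_c,\infty)$. If $x>1$ is smaller than all the corresponding numbers $r^{1/4}$, then the coordinates beyond a large fixed level contribute uniformly little to the rescaled $\ell^1_x$ norm. The same bound passes to the limit $U$. The remaining coordinates converge by Theorem~\ref{thm:flt}, because the largest block has linear size by Step 4 below. The claim on the giant follows from $1-\rho^n_t=\sum_kk\check C^n_{t,k}$.

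Recall that $\sigma_n^2S$ is tight and that $\sigma_n=O(\sqrt n)$. In Steps 1--4 we may therefore condition on an arbitrary sequence of realisations such that $S\le K\sigma_n^{-2}$ and $\sup_{t\le T}|Z^n_{t,j}-t\pi_j|\to0$ for every $j$. Put $y_m=y(z_1^{(m)})$ and $\hat y_m=y_m/r$. For any levels $d=d_n\to\infty$, we have $z^{(m)}-z_1^{(m)}\pi\to0$ coordinatewise, uniformly in $m$. Hence
\begin{equation}\label{eq:ym}
s_*\exp\big(-f_{z^{(m)}}(s_*)\big)=(1+o(1))\,y_m\quad\text{uniformly in }m .
\end{equation}

\emph{Step 1: a priori bounds.} Divide the steps into a bounded number of windows, on each of which $z_1^{(m)}$ varies by at most a small constant. Apply Lemma~\ref{lem:first} with $s=s_*$ to each window. Since $w_*\to0$ and $s_*<1$, there is $\delta\in(0,1-s_*)$ such that, for large $n$,
\begin{equation}\label{eq:apriori}
\E\max_m\,kX_{m,k}\,y_m^k\le Kr^{k/2}\qquad(k\le d\wedge\delta n).
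\end{equation}
With the level $d=n$, this gives
\begin{equation}\label{eq:tail}
\E\sup_{t\in I}C^n_{t,k}\le Kr^{-6k}\qquad(k\le\delta n).
\end{equation}

From now on take
\[
d=\Big\lceil\frac{\log\sigma_n}{2\log r}\Big\rceil,\qquad\text{so that}\qquad\sigma_n^{1/2}\le r^d\le r\sigma_n^{1/2}.
\]
Let $G_m(x)=\sum_{k\le d}kX_{m,k}x^k$, and let $\tau$ be the first $m$ with $G_m(\hat y_m)>\bar s:=(1+s_*)/2$. Then $\Pb(\tau\le m(T))\to0$, for the following reason. For fixed $k$, the entry $X_{m,k}$ changes by at most $w_*$ during a meeting. So $X_{m,k}-\Phi_k(z_1^{(m)}\pi)\to0$ uniformly in $m$, in probability, by the proof of Theorem~\ref{thm:lin}. By Lemma~\ref{lem:phi}(ii), $g_{t\pi}(y(t))\le s_*$. By \eqref{eq:apriori}, the terms of $G_m(\hat y_m)$ with large $k$ are uniformly small.

\emph{Step 2: one characteristic.} Put $\bar z=z^{(m(T))}$. For complex $x$ with $|x|\le r$, set
\[
s=g_{\bar z}(x),\qquad x_m=x\exp f_{\bar z-z^{(m)}}(s),\qquad R_m(x)=G_m(x_m)-s .
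\]
Since $y(T)\ge r^8$, Lemma~\ref{lem:phi}(ii) and \eqref{eq:ym} show that $s$ is analytic near the closed disc and that $|s|\le s_*$. For $v\in\Zs$ we have $\operatorname{Re}f_v(s)\le f_v(s_*)\le0$. With \eqref{eq:ym}, this gives for large $n$
\begin{equation}\label{eq:xm}
|x_m|\le r,\qquad|x_{m-1}|\vee|x_m|\le r^{-5}\hat y_{m-1}.
\end{equation}
Moreover, $s=x_m\exp f_{z^{(m)}}(s)$. Thus $x_0=s$ and $R_0=0$. Also $g_{z^{(m)}}(x_m)=s$, first for $x$ near $0$ and then by analytic continuation. Hence
\begin{equation}\label{eq:Rm}
R_m(x)=(G_m-g_{z^{(m)}})(x_m).
\end{equation}

Let $m\le\tau$, and write $G=G_{m-1}$, $\hat y=\hat y_{m-1}$ and $j=j_m$. The polynomial $G$ has non-negative coefficients, and $G(\hat y)\le\bar s<1$. So $\zeta G'(\zeta)$ and $\zeta^2G''(\zeta)$ are bounded by $K$ for $|\zeta|\le\hat y/r$. As $x_{m-1}=x_me^{\varphi_j(s)/n}$,
\begin{equation}\label{eq:inc1}
G(x_m)-G(x_{m-1})=-n^{-1}\varphi_j(s)\,x_mG'(x_m)+O(j^2/n^2).
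\end{equation}

Next, $n|(G_m-G)(x_m)|\le Kd^2r^d\le Kd^2\sigma_n^{1/2}$. The series $jG^{j-1}\zeta G'$ has non-negative coefficients and is at most $Kj$ at $\zeta=\hat y/r$. By \eqref{eq:xm}, its terms of degree above $d$ contribute at most $Kjr^{-4d}\le Kj\sigma_n^{-2}$ at $x_m$. Lemma~\ref{lem:step} therefore gives
\begin{equation}\label{eq:inc2}
n\,\E[(G_m-G)(x_m)\mid\Fs_{m-1}]=\varphi_j(G(x_m))\,x_mG'(x_m)+O\big(j\sigma_n^{-2}+d^5\sigma_n^{1/2}w_m\big).
\end{equation}
The functions $\varphi_j$ are Lipschitz on the disc of radius $\bar s$, uniformly in $j$. Also $G(x_m)-s=R_{m-1}+O(j/n)$. Adding \eqref{eq:inc1} and \eqref{eq:inc2}, we get
\begin{equation}\label{eq:Rdrift}
\big|\E[R_m-R_{m-1}\mid\Fs_{m-1}]\big|\le\frac Kn\big(|R_{m-1}|+j\sigma_n^{-2}+d^5\sigma_n^{1/2}w_m\big).
\end{equation}

We turn to the variance. Replace the true increment of $nX$ by $J_j$. Then $n(G_m-G)(x_m)$ becomes
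\[
\Xi x_m^{\Xi}\1_{\{\Xi\le d\}}-\sum_{i\le j}\xi_ix_m^{\xi_i}\1_{\{\xi_i\le d\}},\qquad\Xi=\xi_1+\dots+\xi_j,
\]
without the first term if $j=1$. By \eqref{eq:xm}, $k^2|x_m|^{2k}\le K\hat y^k$. So the first term has second moment at most $KG(\hat y)^j\le K$. The independent summands each have second moment at most $KG(\hat y)\le K$. Adding the total variation error from Lemma~\ref{lem:step},
\begin{equation}\label{eq:Rvar}
\Var(R_m\mid\Fs_{m-1})\le Kn^{-2}\big(j+d^7\sigma_nw_m\big).
\end{equation}

By \eqref{eq:sums} and $S\le K\sigma_n^{-2}$, the last two terms in \eqref{eq:Rdrift} sum to $o(1/\sigma_n)$, and the variances \eqref{eq:Rvar} sum to $O(1/n)$. There are at most $Kn$ steps. Doob's and Gr\"onwall's inequalities yield
\begin{equation}\label{eq:Rbound}
\E\max_{m\le\tau\wedge m(T)}|R_m(x)|\le K/\sigma_n\quad\text{uniformly in }|x|\le r .
\end{equation}

\emph{Step 3: the coefficients up to $d$.} The functions $R_m$ are analytic, and $\tau$ does not depend on $x$. By Cauchy's formula on $|x|=r$, the bound \eqref{eq:Rbound} and Step 1,
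\[
\max_m\sup_{|x|\le r^{3/4}}|R_m(x)|=O_\Pb(1/\sigma_n).
\]
For $m\ge m(t_1)$ we have $|f_{\bar z-z^{(m)}}(s)|\le2(T-t_1)+o(1)$. Choose $I$ so short that $|x_m-x|<r^{3/4}-r^{1/2}$ on $|x|=r^{3/4}$. By Rouch\'e's theorem, the image of the disc of radius $r^{3/4}$ under $x\mapsto x_m$ covers the closed disc of radius $r^{1/2}$. Now \eqref{eq:Rm} and Cauchy's estimates give
\begin{equation}\label{eq:coef}
\sup_{t\in I}\max_{k\le d}r^{k/2}\,|C^n_{t,k}-\Phi_k(Z^n_t)|=O_\Pb(1/\sigma_n).
\end{equation}

\emph{Step 4: exactly one block exceeds $\delta n$.} Let $s_t=g_{t\pi}(1)$. By Lemma~\ref{lem:phi}(ii), this series converges uniformly near $I$. So $s_t$ is continuous there, and $s_t\le s_*$.

Fix $\eta>0$, an integer $d_0>16/\eta^3$, and a time $t$ near $I$ with $t+\eta\le T$. At time $t$, the blocks larger than $d_0$ number at most $n/d_0$. They cover at least $(1-s_t-o_\Pb(1))n$ vertices. Suppose that no block at time $t+\eta$ contains all but $3\eta n$ of these vertices. Then these blocks can be divided into two families, each covering at least $\eta n$ vertices, which no group in $(t,t+\eta]$ joins.

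The groups in $(t,t+\eta]$ contain at least $\eta n/4$ disjoint pairs of slots, each pair within one group. For a fixed division, each pair joins the two families with conditional probability at least $(\eta-w_*)^2\ge\eta^2/4$. So a division as above exists with probability at most $2^{n/d_0}e^{-\eta^3n/16}\to0$. Thus $\rho^n_{t+\eta}\ge1-s_t-3\eta-o_\Pb(1)$.

Since $\rho^n$ is monotone and $\eta$ is arbitrary, $\rho^n_t\ge1-s_t-o_\Pb(1)$ uniformly on $I$. Blocks of bounded size cover a fraction arbitrarily close to $s_t$, uniformly on $I$. So the second largest block has size $o_\Pb(n)$, uniformly on $I$. With probability tending to one, we conclude that $\check C^n_{t,k}=C^n_{t,k}\1_{\{k\le\delta n\}}$ for all $t\in I$ and all $k$.

\emph{Step 5: conclusion.} For large $n$ and $t\in I$, every $z$ on the segment from $Z^n_t$ to $tb^n$ satisfies $s_*e^{-f_z(s_*)}\ge r^7$. By Lemma~\ref{lem:phi}(ii),
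\[
\Phi_k(Z^n_t)\le r^{-7k},\qquad\sigma_n|\Phi_k(Z^n_t)-\Phi_k(tb^n)|\le r^{-7k}\sum_{j\ge1}s_*^{j-1}|Y^n_{t,j}| .
\]
By the first bound and \eqref{eq:tail}, the sizes $k>d$ contribute $O_\Pb(r^{-5d})=o_\Pb(1/\sigma_n)$ to $\sup_{t\in I}\sum_kr^{k/4}|\check C^n_{t,k}-\Phi_k(Z^n_t)|$. The sizes $k\le d$ contribute $O_\Pb(1/\sigma_n)$ by \eqref{eq:coef}.

It remains to see that $\sup_{t\le T}\sum_js_*^{j-1}|Y^n_{t,j}|$ is tight, now without conditioning. Remove the jumps with $\sigma_nz_1>R$, which by \eqref{eq:T} are unlikely for large $R$. Since $z_j\le z_1$, what is left of each $Y^n_{\cdot,j}$ has variance and drift bounded uniformly in $j$ and $n$. Doob's inequality gives the claim, and \eqref{eq:goal} follows.
\end{proof}

\subsection{Product measures}\label{sec:prod}
Put $\bar\nu(x)=\int_{(x,1]}u^{-2}\Lambda(\mathrm du)$. We use Karamata's theorem, Potter's bounds and asymptotic inversion in their standard forms \cite[Sections~1.5--1.6]{BGT}. In particular, if $V$ varies regularly at $0$ with index $\alpha\le1$, then
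\begin{equation}\label{eq:kar}
x^2\bar\nu(x)/V(x)\to\alpha/(2-\alpha).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:prod}: \textup{(ii)} implies \textup{(a)--(c)} and \textup{(i)}]
\emph{The rates.} Let $\alpha<1$ and substitute $y=nu$. The measure $\Lambda$, divided by $V(1/n)$, then has distribution function $V(y/n)/V(1/n)\to y^\alpha$. After division by $n$, the integrands in \eqref{eq:lambda} and \eqref{eq:pin} are bounded by $1\wedge y^{-1}$. For fixed $q$ they converge locally uniformly to
\[
\frac{1-e^{-yq}}{y}\qquad\text{and}\qquad\frac{y^{j-2}}{(j-1)!}\,p_j(q)\,e^{-yq_j}.
\]
By Potter's bounds and dominated convergence, $\lambda_n\pi^n/(nV(1/n))$ tends coordinatewise to $\alpha\gamma$ if $\alpha>0$, and to $\bar q(\be_1+\be_2)$ if $\alpha=0$. For $\alpha>0$, Fatou's lemma gives $\liminf_jj^{2-\alpha}\gamma_j\ge1$. Hence $\sum j\pi_j=\infty$ and $t_c=0$.

Let $\alpha=1$. Then $\ell(n)=\int_{(1/n,1]}u^{-1}\Lambda(\mathrm du)$ varies slowly, and $nV(1/n)=o(\ell(n))$. So for every $A$, the range $u\le A/n$ contributes $o(\ell(n))$ to \eqref{eq:lambda} and \eqref{eq:pin}. Fix $q$ and let $A$ be large. On $u>A/n$, the first integrand times $u$ is close to $1$, and the second times $u$ is close to $0$ by \eqref{eq:pj}. Dominated convergence in $q$ gives $\lambda_n\sim\ell(n)$ and $\pi=\be_1$.

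In all cases $\lambda_n$ varies regularly with index $1-\alpha$. So $\sigma_n$ exists, tends to infinity, and varies regularly with index $(1-\alpha)/(2-\alpha)$.

\emph{The case $\alpha>0$.} Here $\kappa=0$. By Lemma~\ref{lem:meeting}(i), the meetings with $u\le\eps/\sigma_n$ contribute at most
\[
2\sigma_n^2V(\eps/\sigma_n)/\lambda_n\to2\eps^\alpha
\]
to $\int(\sigma_nz_1)^2\dd\mu_n$. By \eqref{eq:kar}, the values $\sigma_nu$ of the other meetings have limiting intensity $\alpha y^{\alpha-3}\dd y$ on $(\eps,\infty)$. For these meetings and each $q$, Lemma~\ref{lem:meeting}(ii) gives $z/u\to\be_1$, uniformly in $u$. Letting $\eps\to0$ in Lemma~\ref{lem:levy}, we obtain $Y^n\Rightarrow L\be_1$.

If $\alpha<1$, split the meetings at $u=\sqrt R/\sigma_n$. Lemma~\ref{lem:meeting}(i) and Karamata's theorem give
\[
\limsup_n\int\sigma_nz_1\1_{\{\sigma_nz_1>R\}}\dd\mu_n\le2R^{\alpha/2-1}+KR^{(\alpha-1)/2}.
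\]
This uniform integrability yields $\sigma_n(\pi^n-b^n)\to\be_1\int(y-1)_+\alpha y^{\alpha-3}\dd y=(\E L_1)\be_1$.

\emph{The case $\alpha=0$.} Put $\chi_n=V(1/n)/V(1/\sigma_n)$. Then $\chi_n\le1$ for large $n$, and $\sigma_n^2/n\sim\bar q\chi_n$. We claim that
\begin{equation}\label{eq:chi}
\chi_n-V(1/n)/V(n^{-1/2})\to0 .
\end{equation}
Along a subsequence on which $\chi_n$ is bounded below, we have $\sigma_n\asymp\sqrt n$, and the claim follows from slow variation. Along a subsequence on which $\chi_n\to0$, Potter's bounds show that the second ratio is at most $K\chi_n\sqrt n/\sigma_n\le K\chi_n^{1/2}$. This proves \eqref{eq:chi}.

Now let $\chi_n\to\chi$, possibly along a subsequence, so that $\kappa^2=\bar q\chi$. By \eqref{eq:kar}, the meetings with $u>1/\sigma_n$ have vanishing rate, and we discard them. By Lemma~\ref{lem:meeting}(i), the others satisfy
\[
\int(\sigma_nz_1)^3\dd\mu_n\le K\sigma_n^3\lambda_n^{-1}\int_{[0,1/\sigma_n]}(u+1/n)\,\Lambda(\mathrm du)\to0,
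\]
because $\int_{[0,x]}u\dd\Lambda=o(xV(x))$. So the limit has no jumps, and it remains to compute $\sigma_n^2\int zz^{\mathsf T}\dd\mu_n$.

Choose $A_n\to\infty$ so slowly that $A_n<n/\sigma_n$ and $V(A_n/n)\sim V(1/(nA_n))$. We apply Lemma~\ref{lem:meeting} on three ranges, with dominated convergence in $q$.
\begin{itemize}
\item By (iii), the range $u\le1/(nA_n)$ contributes $2\bar q\chi(\be_1+\be_2)(\be_1+\be_2)^{\mathsf T}$ in the limit.
\item By (i), the range $1/(nA_n)<u\le A_n/n$ contributes nothing.
\item By (ii), the range $A_n/n<u\le1/\sigma_n$ contributes $(1-\chi)\be_1\be_1^{\mathsf T}$.
\end{itemize}
This proves (c). In all three cases $Y_{1,1}$ is non-degenerate, so (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}: \textup{(i)} implies \textup{(ii)}]
Let $\sigma_n$ be as in (i). By Theorem~\ref{thm:flt}(b) with $d=1$, condition \eqref{eq:C} holds. If $\int1\wedge(\sigma_nz_1)^2\dd\mu_n$ tended to zero along a subsequence, we would have $Y=0$, and $\kappa=0$ by \eqref{eq:kappa}. This is excluded by (i). Put
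\[
h(x)=x^{-2}V(x)+\bar\nu(x)=\int(x\vee u)^{-2}\Lambda(\mathrm du),
\]
which is non-increasing in $x$. By Lemma~\ref{lem:meeting}(i) it follows that, for large $n$,
\begin{equation}\label{eq:hlow}
h(1/\sigma_n)\ge\lambda_n/K .
\end{equation}

Let $\bar m$ be the tail of the L\'evy measure of $Y$. We claim that
\begin{equation}\label{eq:tails}
\bar\nu(y/\sigma_n)/\lambda_n\to\bar m(y)\quad\text{at all continuity points }y>0 .
\end{equation}
Let $y'<y<y''$, and recall that $n/\sigma_n\ge\sqrt n/K$. By Lemma~\ref{lem:meeting}(ii), a meeting with $u>y''/\sigma_n$ has $\sigma_nz_1>y$ with probability tending to one, uniformly in $u$ after averaging over $q$. For $0<u\le y'/\sigma_n$, Chernoff's bound shows that this probability is at most
\[
\binom n2u^2\,\Pb\big(\mathrm{Bin}(n-2,u)>yn/\sigma_n-2\big)\le n^2u^2e^{-\sqrt n/K}.
\]
The integral of this bound against $u^{-2}\Lambda(\mathrm du)$ tends to zero. Meetings with $u=0$ have $\sigma_nz_1\to0$. Since $\mu_n(\sigma_nz_1>y)\to\bar m(y)$, we obtain \eqref{eq:tails}.

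We show next that $V$ varies regularly. This is clear if $\Lambda(\{0\})>0$, so assume $\Lambda(\{0\})=0$.

Suppose first that $\bar m\not\equiv0$. We use the following lemma \cite[Section~VIII.8, Lemma~3]{Fel}. Let $\lambda_{n+1}\sim\lambda_n$ and $\sigma_n\to\infty$. If a monotone function $\bar\nu$ satisfies \eqref{eq:tails} on a dense set, with a limit that is finite and positive on some interval, then $\bar\nu$ varies regularly and the limit is a multiple of a power $y^{-p}$. As $\bar m$ is the tail of a L\'evy measure, $0<p<2$. By Karamata's theorem, $V$ varies regularly with index $\alpha=2-p$. Condition \eqref{eq:D} forces $\alpha\le1$.

Suppose now that $\bar m\equiv0$. For small $x$, let $n$ be the largest integer with $\sigma_n\le1/x$. By \eqref{eq:tails} and \eqref{eq:hlow}, as $x\to0$,
\[
\bar\nu(x)\le\bar\nu(1/\sigma_{n+1})=o(\lambda_n)=o(h(1/\sigma_n))=o(h(x)).
\]
Hence $V(2x)-V(x)\le4x^2\bar\nu(x)=o(V(x))$, and $V$ varies slowly.

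Finally, let $\alpha=0$, and let $\chi$ be a limit point of $\chi_n$. Along the corresponding subsequence, the scaling of part (c) gives a non-degenerate limit with
\[
\frac{\kappa^2}{\Var Y_{1,1}}=\frac{\bar q\chi}{1-\chi+2\bar q\chi}.
\]
By convergence of types, this scaling is asymptotically proportional to that of (i). The ratio on the left is therefore the same for both scalings, and so does not depend on the subsequence. The right side is strictly increasing in $\chi$. Thus $\chi_n$ converges. By \eqref{eq:chi} and slow variation, $V(x^2)/V(x)$ converges too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:beta}]
In \eqref{eq:lambda} and \eqref{eq:pin}, replace $\Lambda$ by $u^{\alpha-1}\dd u$ on $(0,\infty)$. Replace $1-uq$ and $1-uq_j$ by their positive parts. The integrands are at most $K/u$, uniformly in $n$ and $q$, by \eqref{eq:pj}. The difference of the two densities is integrable against $\mathrm du/u$. So the replacement costs $O(1)$. The new integrals are beta integrals, equal to $\gamma_jn^{1-\alpha}(1+O(1/n))$. Thus, in $\R^d$,
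\[
n^{\alpha-1}\lambda_n\pi^n=\gamma+O(n^{\alpha-1})=\gamma+o\big(n^{-\frac{1-\alpha}{2-\alpha}}\big).
\]
Apply Theorem~\ref{thm:prod}(a) with $\sigma_n^{2-\alpha}=\alpha\gamma_1n^{1-\alpha}$, at the times $tn^{\alpha-1}\lambda_n\to t\gamma_1$. We obtain the claim with
\[
\bar L_t=(\alpha\gamma_1)^{-1/(2-\alpha)}\big(L_{\gamma_1t}-\E L_{\gamma_1t}\big),
\]
whose L\'evy measure is $u^{\alpha-3}\dd u$.
\end{proof}

\begin{remark}
Dependence between $u$ and $q$ can change the exponent. Take
\[
\Theta(\mathrm du,\mathrm dq)=u^{\alpha-1}\dd u\,\delta_{u^a}(\mathrm dq),\qquad a>0,\quad0<\alpha<1 .
\]
Substituting $x=nu^{1+a}$ in \eqref{eq:lambda} and \eqref{eq:pin} shows that $\lambda_n\asymp n^{(1-\alpha)/(1+a)}$ and that $\pi^n$ converges. Let $\sigma_n^{2-\alpha}=\alpha\lambda_n$. Then $nuq\to\infty$ uniformly on $u>\eps/\sigma_n$. The argument for $\alpha>0$ therefore applies unchanged. It gives $\kappa=0$ and $Y=L\be_1$, with fluctuations of order $n^{-(1-\alpha)/((1+a)(2-\alpha))}$.
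\end{remark}

\section{Some auxiliary results}\label{sec:aux}

\begin{lemma}\label{lem:phi}
Write $\partial_v$ for the derivative in $z$ in the direction $v$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item As formal power series, $\partial_vg_z(x)=f_v(g_z(x))\,xg_z'(x)$.
\item Let $z\in\Zs$, $0<s\le1$ and $y=se^{-f_z(s)}$. Then $g_z(y)\le s$, $\Phi_k(z)\le y^{-k}$, and
\[
|\partial_v\Phi_k(z)|\le y^{-k}\sum_{j\ge1}s^{j-1}|v_j| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating $g=xe^{f_z(g)}$ gives $(1-gf_z'(g))\,\partial_vg=gf_v(g)$ and $(1-gf_z'(g))\,xg'=g$. This proves (i). For (ii), the iterates of $s'\mapsto ye^{f_z(s')}$ started from $0$ increase to $g_z(y)$ and stay below $s$. This gives the first two bounds. The last is Cauchy's estimate on $|\zeta|=s$ for $\partial_v\Phi_k=k^{-1}[\zeta^{k-1}]f_v(\zeta)e^{kf_z(\zeta)}$.
\end{proof}

\begin{lemma}\label{lem:levy}
Let $m_n$ be finite measures on the cone $\{y\in\R^d:0\le y_j\le y_1\text{ for all }j\}$. Put $\psi(y)=y/(1\vee y_1)$. Let $Y^n$ be the L\'evy process with exponent $\int(e^{i\langle\zeta,y\rangle}-1-i\langle\zeta,\psi(y)\rangle)\dd m_n$, and let $t>0$.
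\begin{enumerate}[label=\textup{(\roman*)}]
\item Some translates of $Y^n_{t,1}$ are tight if and only if
\[
\sup_n\int1\wedge y_1^2\dd m_n<\infty\quad\text{and}\quad\lim_{R\to\infty}\sup_nm_n(y_1>R)=0 .
\]
In that case $Y^n_1$ is tight.
\item $Y^n_1$ converges in law if and only if there are a L\'evy measure $m$ and a matrix $A$ with the following two properties. First, $\int\phi\dd m_n\to\int\phi\dd m$ for all bounded continuous $\phi$ vanishing near $0$. Second, $\int\psi\psi^{\mathsf T}\dd m_n\to A+\int\psi\psi^{\mathsf T}\dd m$.

In that case $Y^n\Rightarrow Y$, the L\'evy process with L\'evy measure $m$, Gaussian covariance $A$, and zero drift relative to $\psi$. The processes can be coupled so that they converge locally uniformly in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
If translates are tight, the moduli of the characteristic functions are equicontinuous at $0$. So $\sup_n\int(1-\cos\zeta y_1)\dd m_n\to0$ as $\zeta\to0$. Averaging over $\zeta\in[0,1/R]$ gives $\sup_n\int1\wedge(y_1/R)^2\dd m_n\to0$ as $R\to\infty$, which implies both conditions. Conversely, these conditions and $y_j\le y_1$ make the exponents equicontinuous at $0$, so $Y^n_1$ is tight. Part (ii) is classical; see \cite[Theorem~VII.2.9]{JS} and \cite[Theorems~15.14 and~15.17]{Kal}.
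\end{proof}

\begin{lemma}\label{lem:meeting}
Let $z$ be the profile of a $(u,q)$-meeting with $u>0$. The parameters may depend on $n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\E z_1\le u$, $\E z_1^2\le2u^2$ and $\E z_1^3\le K(u^3+u^2/n)$.
\item If $nuq\to\infty$, then $z/u\to\be_1$ coordinatewise in $L^2$.
\item If $nu\to0$, then $u^{-2}\E[z_iz_j]-2q\1_{\{i,j\le2\}}\to0$.
\end{enumerate}
The meetings with $u=0$ contribute $2\theta(1-1/n)\1_{\{i,j\le2\}}$ to $\lambda_n\int z_iz_j\dd\mu_n$, and at most $4\theta/n$ to $\lambda_n\int z_1^3\dd\mu_n$. So in integrals against $\Theta$ they obey the same second and third moment estimates.
\end{lemma}

\begin{proof}
Let $N\sim\mathrm{Bin}(n,u)$ be the number of coloured vertices. Then $nz_1\le N\1_{\{N\ge2\}}$. Comparing powers of $N$ with falling factorials gives (i).

A union bound over spanning trees gives $p_j(q)\le j^{j-2}q^{j-1}$, and $q_j\ge q$. So for fixed $j\ge2$, $n\ge2j$ and all $u>0$,
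\begin{equation}\label{eq:pj}
\binom{n-1}{j-1}u^{j-1}p_j(q)(1-uq_j)_+^{n-j}\le K(nuq)^{j-1}e^{-nuq/2}.
\end{equation}
The left side is $\E z_j/u$ when $u\le1$. Also $\E[N/n-z_1]=u(1-uq)^{n-1}$. In case (ii), $N/(nu)\to1$ in $L^2$, and this variable dominates every $z_j/u$. The claim follows.

In case (iii), exactly two vertices are coloured and joined with probability $(1+o(1))(nu)^2q/2$, and then $z=2(\be_1+\be_2)/n$. The event $N\ge3$ contributes $O(nu^3)$ to $\E[z_iz_j]$.

Finally, meetings with $u=0$ occur at rate $\theta\binom n2$ and have profile $2(\be_1+\be_2)/n$.
\end{proof}

\end{document}
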